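\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Ker}{Ker}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\KK{\mathbb{K}}

\title{A short computation of the Hochschild homology and cohomology\\ of graded down-up algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorems of Chouhy, Herscovich and Solotar on the Hochschild homology and cohomology of generic and $3$-Calabi-Yau graded down-up algebras, with two corrections to the stated Hilbert series. A triangular change of coordinates reduces both computations to linear algebra for one automorphism of a polynomial ring in two variables. The reduction holds for every noetherian graded down-up algebra.
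\end{abstract}

\textbf{2020 Mathematics Subject Classification:} 16E40, 16E05, 16W50.

\textbf{Keywords:} Down-up algebra, Hochschild homology, Hochschild cohomology, skew Laurent ring.

\section{Introduction}

Down-up algebras were introduced by G. Benkart and T. Roby \cite{BR98} to abstract the identities satisfied by the raising and lowering operators of certain posets. Let $\KK$ be a field of characteristic $0$ and let $\alpha,\beta\in\KK$. The \emph{graded down-up algebra} $A=A(\alpha,\beta,0)$ is $\KK\langle u,d\rangle/(\rho_1,\rho_2)$, where
\[
\rho_1=d^2u-\alpha\,dud-\beta\,ud^2,\qquad \rho_2=du^2-\alpha\,udu-\beta\,u^2d .
\]
For instance, $A(2,-1,0)$ is the enveloping algebra of the Heisenberg Lie algebra. There are two gradings on $A$. Both generators have \emph{usual} degree $1$, while $u$ and $d$ have \emph{special} degrees $1$ and $-1$. We write $A_k$ for the component of special degree $k$, and $W(t)$ for the Hilbert series of a space $W$ in the usual grading. The monomials $u^i(du)^jd^k$ form a basis of $A$ \cite{BR98}, so
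\begin{equation}\label{eq:A}
A(t)=\frac{1}{(1-t)^2(1-t^2)}.
\end{equation}

E. Kirkman, I. Musson and D. Passman \cite{KMP99} showed that $A$ is noetherian exactly when $\beta\neq0$, and that it is then a generalized Weyl algebra over the polynomial ring $\KK[ud,du]$. Its centre was found by K. Zhao \cite{Zh99} and R. Kulkarni \cite{Ku01}. S. Chouhy, E. Herscovich and A. Solotar \cite{CHS} computed the Hochschild homology and cohomology for two families. Let $r_1,r_2$ be the roots of
\[
\chi(T)=T^2-\alpha T-\beta .
\]
Extending scalars does not change Hilbert series, so we assume $r_1,r_2\in\KK$. The families are:
\begin{itemize}
\item[(F1)] \emph{Generic algebras}: $r_1,r_2$ are nonzero and $r_1^ir_2^j\neq1$ for all $(i,j)\in\ZZ^2\setminus\{(0,0)\}$.
\item[(F2)] \emph{$3$-Calabi-Yau algebras}: $\beta=-1$, that is, $r_1r_2=1$.
\end{itemize}
The range of the exponents in (F1) is left implicit in \cite{CHS}. Remark \ref{rem:reading} treats the weaker reading.

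The proof in \cite{CHS}, which is the only one we know, finds $HH_0$, $HH_3$ and the cohomology spaces by separate recursions on coefficients in a PBW basis. It uses Kulkarni's description of the centre at roots of unity, and it obtains $HH_1$ and $HH_2$ from theorems of Goodwillie and Igusa on cyclic homology.

Here one calculation replaces all of these steps. We record a derivation by its values on $u$ and $ud$, instead of $u$ and $d$, and make a matching change for $2$-cochains. In special degree $0$ the complex then splits into three complexes with two terms each. In any other special degree it either splits in the same way, or its cohomology is read off from a single equation. The only outside inputs are \eqref{eq:A} and the bimodule resolution of \cite{CS15}, both also used in \cite{CHS}. The resulting formula, Proposition \ref{prop:main}, holds whenever $\beta\neq0$.

Several ingredients are known. The embedding in a skew Laurent ring comes from \cite{KMP99}, and A. Kaygun \cite{Ka20} used such localizations to study the homology of generalized Weyl algebras. Working one special degree at a time is standard for these and related algebras \cite{FSS03,GG02,SSV11}. L. Liu \cite{Li17} constructed a resolution for generalized Weyl algebras over two variables, which we do not need. Lemma \ref{lem:dual} is an explicit case of Van den Bergh's duality \cite{VdB98}. The use of the elements $w_1,w_2$ below, and of an Euler characteristic to find one cohomology space from the other three, follows \cite{CHS}.

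Section \ref{sec:main} states the theorems and the two corrections. Section \ref{sec:complex} contains the reduction, which is applied to homology in Section \ref{sec:homology} and to cohomology in Section \ref{sec:cohomology}.

\section{Main results}\label{sec:main}

Let $V$, $R$ and $\Omega$ be the bigraded spaces with bases $\{u,d\}$, $\{d^2u,du^2\}$ and $\{d^2u^2\}$. By \cite{CS15}, for all $\alpha$ and $\beta$ the bimodule $A$ has the free resolution
\begin{equation}\label{eq:res}
0\to A\otimes\Omega\otimes A\xrightarrow{\delta_3}A\otimes R\otimes A\xrightarrow{\delta_2}A\otimes V\otimes A\xrightarrow{\delta_1}A\otimes A\to0 .
\end{equation}
Here $\delta_1(1\otimes v\otimes1)=v\otimes1-1\otimes v$. The map $\delta_2$ sends $1\otimes d^2u\otimes1$ and $1\otimes du^2\otimes1$ to the images of $\rho_1$ and $\rho_2$ under $v_1\cdots v_l\mapsto\sum_i v_1\cdots v_{i-1}\otimes v_i\otimes v_{i+1}\cdots v_l$. Finally,
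\[
\delta_3(1\otimes d^2u^2\otimes1)=d\otimes du^2\otimes1+\beta\otimes du^2\otimes d-1\otimes d^2u\otimes u-\beta u\otimes d^2u\otimes1 .
\]
In particular $HH_i(A)=HH^i(A)=0$ for $i\geq4$. We keep the notation of \cite{CHS}. The dual bases are $\{U,D\}$, $\{D^2U,DU^2\}$ and $\{D^2U^2\}$, with the opposite degrees. A vertical bar denotes a tensor product, and
\[
w_l=\beta\,ud+r_l\,du\qquad(l=1,2).
\]

\begin{theorem}\label{thm:homology}
Write $H_i=HH_i(A)(t)$, and put
\begin{gather*}
s_1=\frac{t(2+3t)}{1-t^2},\qquad s_2=\frac{t^2}{1-t^4},\\
f_n=\frac{1+t^{2n}}{(1-t^4)(1-t^n)^2},\qquad g_n=\frac{t^2-t^{2n}}{1-t^4},\qquad h_n=\frac{2t(1-t^{n-1})}{(1-t)(1-t^n)}.
\end{gather*}
\begin{itemize}
\item In the family (F1),
\[
H_0=\frac{1+2t+2t^2}{1-t^2},\qquad H_1=s_1,\qquad H_2=H_3=0 .
\]
\item In the family (F2), if $r_1$ is not a root of unity,
\[
H_0=\frac{1+2t+2t^2}{1-t^2},\qquad H_1=s_1+\frac{t^4}{1-t^4},\qquad H_2=\frac{2t^4}{1-t^4},\qquad H_3=\frac{t^4}{1-t^4}.
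\]
\item In the family (F2), if $r_1$ has finite order $n$, there are three cases.
\begin{enumerate}[i)]
\item For $n\geq3$ we have $H_0=f_n+h_n+s_2$ if $n$ is even and $H_0=f_n+h_n+g_n$ if $n$ is odd, and
\[
H_1=t^4f_n+2(H_0-1)-s_1,\qquad H_2=2t^4f_n+H_0-1-s_1,\qquad H_3=t^4f_n .
\]
\item For $n=2$, that is, for $A(-2,-1,0)$,
\begin{align*}
H_0&=\frac{1+2t+2t^2-t^4-2t^5}{(1-t^2)^2(1+t^2)}, & H_1&=\frac{2t+3t^2+t^4-2t^5}{(1-t^2)^2(1+t^2)},\\
H_2&=\frac{2t^4}{(1-t^2)^2(1+t^2)}, & H_3&=\frac{t^4}{1-t^4}.
\end{align*}
\item For $n=1$, that is, for $A(2,-1,0)$,
\begin{align*}
H_0&=\frac{1}{(1-t)^2}, & H_1&=\frac{t(2-t)(1+t^2)}{(1-t)^2},\\
H_2&=\frac{2t^3(1+t-t^2)}{(1-t^2)(1-t)}, & H_3&=\frac{t^4}{1-t^2}.
\end{align*}
\end{enumerate}
\end{itemize}
\end{theorem}

This is Theorem 2.1 of the arXiv version of \cite{CHS}, with two changes. When $r_1$ is not a root of unity, that version has $1-t^8$ where we have $1-t^4$. When $n\geq3$, it has $1$ in place of the numerator $1+t^{2n}$ of $f_n$ throughout. Remark \ref{rem:corr} shows directly that both printed forms fail. We have also corrected the signs in the names of the algebras with $n\leq2$. We have not compared with the journal version.

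In the family (F2) one has $HH^i(A)(t)=t^{-4}H_{3-i}$, by Lemma \ref{lem:dual}. The cohomology in the family (F1) is given by Theorem 2.2 of \cite{CHS}, which needs no change.

\begin{theorem}\label{thm:cohomology}
In the family (F1),
\begin{align*}
HH^0(A)(t)&=1, & HH^1(A)(t)&=2,\\
HH^2(A)(t)&=\frac1{t^2}+2+\frac{t^2}{1-t^2}, & HH^3(A)(t)&=\frac{1}{t^4(1-t^2)}.
\end{align*}
The following cocycles represent bases:
\begin{enumerate}[i)]
\item $1$, for $HH^0(A)$;
\item $U|u$ and $D|d$, for $HH^1(A)$;
\item $D^2U|w_1^md+DU^2|uw_1^m$ $(m\geq0)$ and $D^2U|ud^2+DU^2|u^2d$, for $HH^2(A)$;
\item $D^2U^2|w_1^m$ $(m\geq0,\ m\neq2)$ and $D^2U^2|uw_1d$, for $HH^3(A)$.
\end{enumerate}
\end{theorem}

\section{The Hochschild complexes of a down-up algebra}\label{sec:complex}

In this section we assume only that $\beta\neq0$. Let $P=\KK[a,b]$ be a polynomial ring, with $a$ and $b$ of usual degree $2$. Let $P_m$ be the space of forms of degree $m$ in $a,b$, so that $P_m$ has usual degree $2m$. Define an automorphism $\sigma$ of $P$ and linear forms $a_j$ by
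\[
\sigma(a)=b,\qquad\sigma(b)=\alpha b+\beta a,\qquad a_j=\sigma^j(a).
\]
The characteristic polynomial of $\sigma$ on $P_1$ is $\chi$. Let $B=\bigoplus_{k\in\ZZ}u^kP$ be the skew Laurent ring in which $pu=u\sigma(p)$ for $p\in P$. It is a domain.

\begin{lemma}[cf.\ \cite{KMP99}]\label{lem:embed}
There is an embedding $A\to B$ with $u\mapsto u$ and $d\mapsto u^{-1}a$. Under it $ud=a$, $du=b$, $A_k=u^kP$ for $k\geq0$, and $A_{-1}=u^{-1}aP$.
\end{lemma}

\begin{proof}
The element $d=u^{-1}a$ of $B$ satisfies $ud=a$, $du=b$ and $dp=\sigma(p)d$. The identities $db=\sigma(b)d$ and $bu=u\sigma(b)$ are the relations of $A$, so we obtain a graded homomorphism. Its image contains $\bigoplus_{k\geq0}u^kP\oplus\bigoplus_{k\geq1}d^kP$. This sum has Hilbert series $\frac{1+t}{1-t}(1-t^2)^{-2}$, which equals \eqref{eq:A}. Hence the homomorphism is an isomorphism onto it.
\end{proof}

For $\lambda\in\KK^\times$ let $M_\lambda$ be $A$ with its ordinary left action and the right action $z\cdot u=\lambda zu$, $z\cdot d=\lambda^{-1}zd$. Applying $\mathrm{Hom}_{A^e}(-,M_\lambda)$ to \eqref{eq:res} gives the complex
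\[
C_\lambda:\qquad 0\to M_\lambda\xrightarrow{\partial^0}V^*\otimes M_\lambda\xrightarrow{\partial^1}R^*\otimes M_\lambda\xrightarrow{\partial^2}\Omega^*\otimes M_\lambda\to0 .
\]
We identify $U|z+D|z'$ with the derivation $\xi:\KK\langle u,d\rangle\to M_\lambda$ such that $\xi(u)=z$ and $\xi(d)=z'$. Then $\partial^0z$ is the inner derivation $v\mapsto vz-z\cdot v$, and
\begin{align*}
\partial^1\xi&=D^2U|\xi(\rho_1)+DU^2|\xi(\rho_2),\\
\partial^2(D^2U|z+DU^2|z')&=D^2U^2|(dz'+\beta z'\cdot d-z\cdot u-\beta uz).
\end{align*}
The complex $C_1$ computes $HH^\bullet(A)$. Homology corresponds to $\lambda=-\beta$.

\begin{lemma}\label{lem:dual}
There are isomorphisms $H^{3-i}(C_{-\beta})\to HH_i(A)$ that raise the usual degree by $4$ and preserve the special degree.
\end{lemma}

\begin{proof}
For $z\in A$ put
\begin{align*}
L_1&=duz+uzd-\alpha(udz+zdu)-\beta(dzu+zud), & L_2&=zd^2-\alpha dzd-\beta d^2z,\\
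L_3&=uzd+zdu-\alpha(duz+zud)-\beta(udz+dzu), & L_4&=u^2z-\alpha uzu-\beta zu^2 .
\end{align*}
Tensoring \eqref{eq:res} with $A$ over $A^e$ gives the differentials
\begin{gather*}
d_3(z\otimes d^2u^2)=-(uz+\beta zu)\otimes d^2u+(zd+\beta dz)\otimes du^2,\\
d_2(z\otimes d^2u)=L_1\otimes d+L_2\otimes u,\qquad d_2(z\otimes du^2)=L_3\otimes u+L_4\otimes d,\\
d_1(z\otimes v)=zv-vz .
\end{gather*}
The differentials of $C_{-\beta}$ are
\begin{gather*}
\partial^0z=U|(uz+\beta zu)+\beta^{-1}D|(zd+\beta dz),\\
\partial^1(U|z)=DU^2|L_1-\beta^{-1}D^2U|L_2,\qquad \partial^1(D|z)=D^2U|L_3-\beta\,DU^2|L_4,\\
\partial^2(D^2U|z)=\beta\,D^2U^2|(zu-uz),\qquad\partial^2(DU^2|z)=-D^2U^2|(zd-dz).
\end{gather*}
So an isomorphism of complexes is given by
\begin{align*}
z&\mapsto z\otimes d^2u^2, & U|z&\mapsto-z\otimes d^2u, & D|z&\mapsto\beta z\otimes du^2,\\
D^2U^2|z&\mapsto z, & DU^2|z&\mapsto-z\otimes d, & D^2U|z&\mapsto\beta z\otimes u.\qedhere
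\end{align*}
\end{proof}

Fix $\lambda\in\{1,-\beta\}$ and let $\theta$ be the linear operator $p\mapsto\lambda\sigma(p)$ on $P$. It satisfies $\theta(pp')=\sigma(p)\theta(p')$. Given $k\geq0$, put
\[
c_j=a_{k+j}-a_j,\qquad \bar P=P/(c_0,c_1).
\]
We have $c_{j+1}=\sigma(c_j)$. The forms $c_0,c_1$ span the $\sigma$-stable space $(\sigma^k-1)P_1$, so $\theta$ acts on $\bar P$. We call the dimension of this space the \emph{rank} of $k$. If the rank is positive, then $c_0$ and $c_1$ are nonzero. If it is $1$, then $c_1=\mu c_0$ for a root $\mu$ of $\chi$. Define graded spaces $X_k,Y_k,Z_k$ by the following table.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{l|ccc}
 & X_k & Y_k & Z_k\\\hline
k=0 & \Ker(\theta-1\mid P) & \Ker(\chi(\theta)\mid aP) & \Ker(\theta+\beta\mid aP)\\
k\geq1\text{ of rank }0 & \Ker(\theta-1\mid P) & \Ker(\chi(\theta)\mid P) & \Ker(\theta+\beta\mid P)\\
k\geq1\text{ of rank }1 & 0 & \Ker(\theta-\mu\mid\bar P) & \Ker(\theta+\beta\mid\bar P)\\
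k\geq1\text{ of rank }2 & 0 & 0 & \Ker(\lambda+\beta\mid\KK)
\end{array}
\]
Let $X=\sum_{k\in\ZZ}t^{|k|}X_{|k|}(t)$, and define the series $Y$ and $Z$ in the same way.

\begin{proposition}\label{prop:main}
The Hilbert series of $H^0(C_\lambda),\dots,H^3(C_\lambda)$ are, in this order,
\[
X,\qquad X+t^{-2}Y,\qquad t^{-2}Y+t^{-4}Z+\frac{t^{-2}}{1-t^2},\qquad t^{-4}Z+\frac{t^{-4}}{1-t^2}.
\]
\end{proposition}

The proof rests on a choice of coordinates. The \emph{coordinate} of $z=u^kp\in A_k$ is the polynomial $p$. Multiplication in $B$ gives the following rules.
\begin{equation}\label{eq:rules}
\begin{array}{l|cccccc}
\text{element} & uz & z\cdot u & dz & z\cdot d & a_jz & z\cdot a_j\\\hline
\text{coordinate} & p & \theta p & a_kp & a\theta^{-1}p & a_{k+j}p & a_jp
\end{array}
\end{equation}
Consider cochains of special degree $k\geq0$. A $0$-cochain or a $3$-cochain is given by an element of $A_k$, so it has one coordinate. To a $1$-cochain $\xi$ and to a $2$-cochain $D^2U|z+DU^2|z'$ we assign
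\begin{align*}
(p,e)&=\text{the coordinates of }\xi(u)\in A_{k+1}\text{ and }\xi(ud)\in A_k,\\
(x,y)&=\text{the coordinates of }uz-z'\cdot d\in A_k\text{ and }z'\in A_{k+1}.
\end{align*}
Then $\xi(d)$ and $z$, which lie in $A_{k-1}$, have coordinates $e-a\theta^{-1}p$ and $x+a\theta^{-1}y$. By Lemma \ref{lem:embed}, these assignments are therefore bijections onto $P\times Q$ and $Q\times P$, where $Q=P$ if $k\geq1$ and $Q=aP$ if $k=0$.

The usual degree of a cochain is that of its coordinate plus a shift. The shift is $k$ for $0$-cochains and for $p$, it is $k-2$ for $e$ and $y$, and it is $k-4$ for $x$ and for $3$-cochains.

\begin{lemma}\label{lem:key}
In these coordinates, and with $e'=\theta e+c_1p$,
\begin{align*}
\partial^0(p)&=\bigl((1-\theta)p,\ c_0p\bigr),\\
\partial^1(p,e)&=\bigl(c_0e'-c_1e,\ \theta e'+c_2p-\alpha e'-\beta e\bigr),\\
\partial^2(x,y)&=c_1y-(\theta+\beta)x .
\end{align*}
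\end{lemma}

\begin{proof}
The first formula is \eqref{eq:rules} applied to $uz-z\cdot u$ and $az-z\cdot a$.

For the second, let $q=e-a\theta^{-1}p$ be the coordinate of $\xi(d)$. Lift $a_1$ and $a_2$ to the elements $du$ and $\alpha du+\beta ud$ of the free algebra, so that $\rho_1=da_1-a_2d$ and $\rho_2=a_1u-ua_2$. By the Leibniz rule, $\xi(a_1)$ has coordinate $\theta q+a_{k+1}p=e'$, and so $\xi(a_2)$ has coordinate $e''=\alpha e'+\beta e$. Hence $\xi(\rho_2)$ has coordinate
\[
y=\theta e'+a_{k+2}p-a_2p-e''=\theta e'+c_2p-e'',
\]
and $\xi(\rho_1)$ has coordinate $a_1q+a_ke'-a\theta^{-1}e''-a_{k+1}q$. Subtracting $a\theta^{-1}y=ae'+c_1a\theta^{-1}p-a\theta^{-1}e''$ from the latter leaves
\[
x=c_0e'-c_1(q+a\theta^{-1}p)=c_0e'-c_1e .
\]

Finally, $\partial^2(x,y)=a_{k+1}y+\beta a\theta^{-1}y-(\theta+\beta)(x+a\theta^{-1}y)=c_1y-(\theta+\beta)x$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:main}]
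The anti-automorphism of $\KK\langle u,d\rangle$ that exchanges $u$ and $d$ also exchanges $\rho_1$ and $\rho_2$. It induces an isomorphism $A\cong A^{op}$ that preserves the usual degree and negates the special degree. An algebra and its opposite have the same Hochschild homology and cohomology, so special degrees $k$ and $-k$ contribute equally. Let $k\geq0$, and write $H^i$ for the cohomology in special degree $k$.

Suppose that $k$ has rank $0$, as is the case for $k=0$. All the $c_j$ vanish, and by Lemma \ref{lem:key} the complex is the direct sum of
\begin{equation}\label{eq:split}
P\xrightarrow{\ 1-\theta\ }P,\qquad Q\xrightarrow{\ \chi(\theta)\ }P,\qquad Q\xrightarrow{\ -(\theta+\beta)\ }P .
\end{equation}
These start in cohomological degrees $0,1,2$, have shifts $k,k-2,k-4$, and have kernels $X_k,Y_k,Z_k$. Each cokernel has the same Hilbert series as the kernel, except that for $k=0$ the last two gain $(P/aP)(t)=1/(1-t^2)$. This is the asserted contribution.

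Suppose now that $k$ has positive rank. Then $H^0=0$, since $c_0\neq0$.

A $1$-cocycle satisfies $c_0e'=c_1e$. If $e=0$ this reads $c_0c_1p=0$. So a cocycle is determined by $e$, and it is a coboundary exactly when $e\in c_0P$. In rank $2$ the forms $c_0,c_1$ are coprime, so $c_0$ divides $e$ and $H^1=0$. In rank $1$ the equation says that $e'=\mu e$. The second component of $\partial^1(p,e)$ is then $\mu(\theta e+c_1p)-\alpha\mu e-\beta e=\chi(\mu)e=0$. So the cocycles are the solutions of $(\theta-\mu)e=-c_1p$, and $H^1\cong\Ker(\theta-\mu\mid\bar P)$. In both ranks $H^1(t)=t^{k-2}Y_k(t)$.

The image of $\partial^2$ is $c_1P+(\theta+\beta)P$. It contains $c_0P$, because $\beta c_0p=(\theta+\beta)(c_0p)-c_1\theta p$. Thus $H^3$ is the cokernel of $\theta+\beta$ on $\bar P$, where $\bar P=\KK$ in rank $2$, and $H^3(t)=t^{k-4}Z_k(t)$. The six copies of $P$ in the complex cancel in pairs in the Euler characteristic, so $H^2(t)=H^1(t)+H^3(t)$.
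\end{proof}

We record one more fact for the applications. The linear forms $w_l=\beta a+r_lb$ satisfy $\sigma(w_l)=r_lw_l$. If $r_1\neq r_2$, the monomials $w_1^iw_2^j$ thus form a basis of $P$ consisting of eigenvectors. None of them lies in $aP$, since neither $w_1$ nor $w_2$ is proportional to $a$.

\section{Hochschild homology}\label{sec:homology}

Take $\lambda=-\beta=r_1r_2$. Lemma \ref{lem:dual} and Proposition \ref{prop:main} give
\begin{equation}\label{eq:H}
H_0=Z+\frac1{1-t^2},\qquad H_1=t^2Y+Z+\frac{t^2}{1-t^2},\qquad H_2=t^4X+t^2Y,\qquad H_3=t^4X .
\end{equation}
It remains to count eigenvectors. In the family (F2) let $n$ be the order of $r=r_1$. We allow $n=\infty$, which counts as even, with $n\ZZ=\{0\}$ and $t^\infty=0$. Put
\[
N=\frac{1}{1-t^4}\quad\text{for even }n,\qquad N=\frac{1+t^{2n}}{1-t^4}\quad\text{for odd }n.
\]

\begin{proposition}\label{prop:count}
The series $X$ and $Z$ are as follows.
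\begin{enumerate}
\item In (F1), $X=0$ and $Z=2t/(1-t)$.
\item In (F2) with $3\leq n\leq\infty$, $X=f_n$ and $Z=f_n+h_n-N$.
\item In (F2) with $n\leq2$, $X=1/(1-t^{2n})$ and $Z=h_n+2t^nX/(1-t^n)$.
\end{enumerate}
In all three cases
\begin{equation}\label{eq:Y}
t^2Y=t^4X+Z-\frac{2t}{1-t}.
\end{equation}
\end{proposition}

\begin{proof}
1. The eigenvalues of $\theta$ are $r_1^{i+1}r_2^{j+1}$ with $i,j\geq0$. None equals $1$, $r_1$ or $r_2$, so $X_0=Y_0=0$. The kernel of $\theta+\beta=r_1r_2(\sigma-1)$ on $P$ is $\KK$, so $Z_0=0$. Every $k\geq1$ has rank $2$, with $Z_k=\KK$. Hence $X=Y=0$ and $Z=2t/(1-t)$.

\smallskip
In the other two cases $\theta=\sigma$ and $\theta+\beta=\sigma-1$. Each $k\notin n\ZZ$ has rank $2$, with $Z_k=\KK$. These values of $k$ contribute only to $Z$, and their contribution is
\begin{equation}\label{eq:h}
\sum_{k\notin n\ZZ}t^{|k|}=\frac{2t}{1-t}-\frac{2t^n}{1-t^n}=h_n .
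\end{equation}

\smallskip
2. Here $r\neq r^{-1}$, and $w_1^iw_2^j$ has eigenvalue $r^{i-j}$. So the multiples of $n$ have rank $0$. Put $S=\sum_{k\in n\ZZ}t^{|k|}=(1+t^n)/(1-t^n)$. The monomials with $i-j=l$ have series $t^{2|l|}/(1-t^4)$. Summing over $l\equiv0$ and over $l\equiv\pm1$ modulo $n$, we find that the kernels of $\sigma-1$ and of $\chi(\sigma)$ on $P$ have series
\[
E=\frac{1+t^{2n}}{(1-t^4)(1-t^{2n})},\qquad E'=\frac{2(t^2+t^{2n-2})}{(1-t^4)(1-t^{2n})}.
\]
Both kernels are spanned by monomials, and $aP\cap P_m$ is a hyperplane of $P_m$ containing no monomial. Intersecting a kernel with $aP$ therefore lowers the dimension of each nonzero component by one.

The first kernel is nonzero in $P_m$ exactly when $m$ is even, or $n$ is odd and $m\geq n$. The sum of $t^{2m}$ over these $m$ is $N$. The second is nonzero in $P_m$ exactly when $m$ is odd, or $n$ is odd and $m\geq n-1$. The corresponding sum is $t^{-2}(N-1)$. Hence
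\[
X=SE=f_n,\qquad Z=f_n-N+h_n,\qquad t^2Y=t^2SE'-N+1 .
\]
Since $t^2E'=(1+t^4)E-1$, we get $t^2Y=(1+t^4)f_n-N+1-S$. By \eqref{eq:h} we have $1-S=h_n-2t/(1-t)$, and \eqref{eq:Y} follows.

\smallskip
3. Here $r=\pm1$, $\chi(T)=(T-r)^2$ and $P=\KK[a,w_1]$, with $\sigma(a)=r(a+w_1)$ and $\sigma(w_1)=rw_1$. On $P_m$ we thus have $\sigma=r^m\tau$, where $\tau$ is the substitution $a\mapsto a+w_1$. In characteristic $0$, the operator $\tau-1$ lowers a positive degree in $a$ by exactly one. Therefore
\[
X_0=\KK[w_1^n],\qquad Y_0=a\KK[w_1^n],\qquad Z_0=0 .
\]
If $k\geq1$ is a multiple of $n$, then $c_0=kw_1$, so $k$ has rank $1$ and $\mu=r$. On $\bar P=\KK[a]$ we have $\sigma(a)=ra$. As $n\leq2$, this gives $Y_k=a^{n-1}\KK[a^n]$ and $Z_k=\KK[a^n]$. Summing over $k$ yields the stated $X$ and $Z$, and
\[
t^2Y-t^4X=\frac{2t^n}{1-t^n}\,t^{2n}X=\frac{2t^n}{1-t^n}\,(X-1).
\]
By \eqref{eq:h}, the right side equals $Z-2t/(1-t)$.
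\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:homology}]
Proposition \ref{prop:count} and \eqref{eq:H} give $H_0$ and $H_3$. Here one uses that $1/(1-t^2)-N$ is $s_2$ for even $n$ and $g_n$ for odd $n$, and that $f_\infty=1/(1-t^4)$ and $h_\infty=2t/(1-t)$. Since $s_1=2t/(1-t)+t^2/(1-t^2)$, substituting \eqref{eq:Y} in \eqref{eq:H} gives
\[
H_1=H_3+2(H_0-1)-s_1,\qquad H_2=2H_3+H_0-1-s_1 .
\]
These are the stated series, written over a common denominator when $n\leq2$.
\end{proof}

\begin{remark}\label{rem:corr}
The need for the two corrections can be seen without Proposition \ref{prop:main}. If $\beta=-1$, the formula for $d_3$ shows that $HH_3(A)$ is the centre of $A$, shifted by $4$. The element $w_1w_2$ is fixed by $\sigma$, hence central. So $t^8$ occurs in $H_3$, and $H_3\neq t^4/(1-t^8)$.

If $n=3$, then $\sigma^3=1$. So $w_1^3$, $w_2^3$, $u^6$ and, by symmetry, $d^6$ are four independent central elements of degree $6$. But the coefficient of $t^6$ in $1/((1-t^4)(1-t^3)^2)$ is $3$. For $n\geq3$, the bases listed in Propositions 3.3 and 3.6 of \cite{CHS} do have the series of Theorem \ref{thm:homology}.
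\end{remark}

\section{Hochschild cohomology}\label{sec:cohomology}

Let $A$ belong to (F1) and take $\lambda=1$, so that $\theta=\sigma$. The monomials $w_1^iw_2^j$ have pairwise distinct eigenvalues $r_1^ir_2^j$.

\begin{proof}[Proof of Theorem \ref{thm:cohomology}]
Every $k\geq1$ has rank $2$, and $Z_k=0$ because $1+\beta=1-r_1r_2\neq0$. So all the cohomology lies in special degree $0$. It consists of the kernels and cokernels of the three maps \eqref{eq:split}, with $Q=aP$.

We have $P_m=aP_{m-1}\oplus\KK w_1^m$, where $P_{-1}=0$, and $w_1^m$ is an eigenvector. Hence, if a polynomial in $\sigma$ is bijective on $P_m$, its restriction $aP_{m-1}\to P_m$ is injective and $w_1^m$ represents a basis of the cokernel.
\begin{itemize}
\item The kernel and the cokernel of $1-\sigma$ on $P$ both have basis $1$.
\item The operator $\chi(\sigma)$ is bijective on $P_m$ for $m\neq1$, and it is zero on $P_1$. So its kernel on $aP$ is $\KK a$, and the cokernel has basis $\{w_1^m:m\geq0\}\cup\{a\}$.
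\item The operator $\sigma+\beta=\sigma-r_1r_2$ is bijective on $P_m$ for $m\neq2$. On $P_2=aP_1\oplus\KK w_1w_2$ it has kernel $\KK w_1w_2$ and image $\KK w_1^2+\KK w_2^2$. This image does not contain $uw_1d=r_1^{-1}aw_1$. So the operator is injective on $aP$, and the cokernel has basis $\{w_1^m:m\neq2\}\cup\{uw_1d\}$.
\end{itemize}
The first kernel and the last cokernel give i) and iv). The $1$-cochains with coordinates $(1,0)$ and $(0,a)$ are $U|u-D|d$ and $D|d$, which gives ii). The $2$-cochain with coordinates $(0,y)$ is $D^2U|yd+DU^2|uy$, and taking $y=w_1^m$ and $y=a=ud$ gives iii). The Hilbert series are read off from these bases.
\end{proof}

\begin{remark}\label{rem:reading}
Suppose that (F1) is weakened to require only $(\alpha,\beta)\neq(0,0)$ and $r_1^ir_2^j\neq1$ for nonnegative $i,j$ not both zero. This admits $\beta=0$ with $\alpha$ not a root of unity. Theorem \ref{thm:cohomology} is then false: $ud^2\notin dA+Au$, so $D^2U^2|ud^2$ is a nonzero class of odd degree. Theorem \ref{thm:homology} remains true. For $\beta\neq0$, the proof of part 1 of Proposition \ref{prop:count} uses only the weaker hypothesis.

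For $\beta=0$ we borrow the cyclic homology argument of \cite{CHS}. For a finitely generated connected graded algebra in characteristic $0$, there are exact sequences of reduced homology spaces $0\to\overline{HC}_{i-1}\to\overline{HH}_i\to\overline{HC}_i\to0$ \cite{Go85}. Moreover, $\sum_i(-1)^i\overline{HC}_i(t)$ depends only on the Hilbert series of the algebra \cite[Theorem 3.5]{Ig92}. By \eqref{eq:A} and the generic case, this sum is $s_1$.

The monomial basis shows that $z\mapsto uz$ is injective. Hence $d_3$ is injective, $\overline{HC}_i=0$ for $i\geq2$, and $H_0-1=s_1+\overline{HC}_1(t)$. Now put $w=du$, so that $wu=\alpha uw$ and $dw=\alpha wd$. Modulo commutators, for $i,k\geq1$,
\[
u^iw^jd^k\equiv\alpha^{i-1}u^{i-1}w^{j+1}d^{k-1},\qquad u^iw^j\equiv\alpha^ju^iw^j,\qquad w^jd^k\equiv\alpha^jw^jd^k .
\]
So the powers of $u$, $d$ and $w$ span $HH_0(A)$, and $H_0-1\leq s_1$ coefficientwise. It follows that $\overline{HC}_1=0$, $H_0-1=H_1=s_1$ and $H_2=H_3=0$.
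\end{remark}

\begin{thebibliography}{99}

\bibitem{BR98} G. Benkart and T. Roby, \emph{Down-up algebras}, J. Algebra \textbf{209} (1998), 305--344.

\bibitem{CHS} S. Chouhy, E. Herscovich and A. Solotar, \emph{Hochschild homology and cohomology of down-up algebras}, J. Algebra \textbf{498} (2018), 102--128. Statements and numbering refer to arXiv:1609.09809.

\bibitem{CS15} S. Chouhy and A. Solotar, \emph{Projective resolutions of associative algebras and ambiguities}, J. Algebra \textbf{432} (2015), 22--61.

\bibitem{FSS03} M. Farinati, A. Solotar and M. Su\'arez-\'Alvarez, \emph{Hochschild homology and cohomology of generalized Weyl algebras}, Ann. Inst. Fourier \textbf{53} (2003), 465--488.

\bibitem{Go85} T. Goodwillie, \emph{Cyclic homology, derivations, and the free loopspace}, Topology \textbf{24} (1985), 187--215.

\bibitem{GG02} J. A. Guccione and J. J. Guccione, \emph{Hochschild homology of iterate skew polynomial rings}, arXiv:math/0205087.

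\bibitem{Ig92} K. Igusa, \emph{Cyclic homology and the determinant of the Cartan matrix}, J. Pure Appl. Algebra \textbf{83} (1992), 101--119.

\bibitem{Ka20} A. Kaygun, \emph{Birational equivalences and generalized Weyl algebras}, arXiv:2009.14801.

\bibitem{KMP99} E. Kirkman, I. M. Musson and D. S. Passman, \emph{Noetherian down-up algebras}, Proc. Amer. Math. Soc. \textbf{127} (1999), 3161--3167.

\bibitem{Ku01} R. S. Kulkarni, \emph{Down-up algebras and their representations}, J. Algebra \textbf{245} (2001), 431--462.

\bibitem{Li17} L. Liu, \emph{On homological smoothness of generalized Weyl algebras over polynomial algebras in two variables}, arXiv:1711.05970.

\bibitem{SSV11} A. Solotar, M. Su\'arez-\'Alvarez and Q. Vivas, \emph{Hochschild homology and cohomology of generalized Weyl algebras: the quantum case}, arXiv:1106.5289.

\bibitem{VdB98} M. Van den Bergh, \emph{A relation between Hochschild homology and cohomology for Gorenstein rings}, Proc. Amer. Math. Soc. \textbf{126} (1998), 1345--1348; erratum, \textbf{130} (2002), 2809--2810.

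\bibitem{Zh99} K. Zhao, \emph{Centers of down-up algebras}, J. Algebra \textbf{214} (1999), 103--121.

\end{thebibliography}

\end{document}
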